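\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\val}{val}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}

\title[Almost all rational curves near a tropical limit are imaginary]{Almost all rational plane curves near a tropical limit are imaginary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how many of the $N_d$ rational plane curves of degree $d$ through $3d-1$ real points can be real. We prove that near a tropical limit the proportion of real curves is at most $d^{-3/10+o(1)}$, uniformly over all tropical configurations in general position and all choices of signs. The previous uniform result, due to Itenberg and Mikhalkin, says that not all of the curves are real. Our proof rests on a new decay estimate for Block--G\"ottsche polynomials on the unit circle, which we derive from Kontsevich's formula.
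\end{abstract}

\maketitle

\section{Introduction}

The number $N_d$ of rational plane curves of degree $d$ through $3d-1$ general points is given by Kontsevich's formula \cite{KM94}. If the points are real, the number of real curves among them depends on the position of the points. For $d=3$ it can be $8$, $10$ or $12=N_3$ (see \cite{DK00}). Welschinger's invariant $W_d$ is a lower bound \cite{Wel05}, and $\log W_d\sim\log N_d$ by \cite{IKS04}. Much less is known about upper bounds.

The main source of configurations for which the real curves can be counted in every degree is Mikhalkin's Correspondence Theorem \cite{Mik05}. Let $P=(p_1,\ldots,p_{3d-1})$ be a configuration in $\R^2$ in tropical general position (\cite{Mik05}, definition 4.7), and pick arbitrary coefficients $a_j\in(\R^\ast)^2$. For $t\gg0$ the real configuration
\[
P_t=\big((a_{j,1}\,t^{p_{j,1}},\;a_{j,2}\,t^{p_{j,2}})\big)_{j=1,\ldots,3d-1}
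\]
is said to be \emph{near the tropical limit} $P$. We write $R(P_t)$ for the number of real rational curves of degree $d$ through $P_t$.

Let $\cS(P)$ be the set of rational tropical curves of degree $d$ through $P$. A curve $C\in\cS(P)$ has $3d-2$ vertices $V$, all of them $3$-valent. The multiplicity $m_V$ of a vertex is the absolute value of the determinant of two adjacent direction vectors, and $\mult(C)=\prod_V m_V$. The sum of these multiplicities is $N_d$, whatever $P$ is. Invariance of this kind underlies the tropical proofs of Kontsevich's formula \cite{GM08} and of its analogues for $\mathbb{F}_0$ and $\mathbb{F}_2$ \cite{FM11}. The number $R(P_t)$, however, is governed by the way in which $N_d$ is distributed among the individual curves and vertices, and this changes with $P$.

For that reason a computation in one convenient configuration does not bound the number of real curves in the others. The first statement valid for all $P$ is due to Itenberg and Mikhalkin. They used the leading coefficient of the refined invariants of Block and G\"ottsche to show that $R(P_t)<N_d$ for $d\geq7$ (\cite{IM13}, section 2.4). Their argument finds imaginary curves over one particular tropical curve. It leaves open the possibility that, for a well chosen $P$, nearly all curves are real.

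We prove that the opposite is true.

\begin{theorem}\label{thm-main}
There is a constant $c$ such that for every $d\geq2$, every configuration $P$ of $3d-1$ points in tropical general position, every choice of the coefficients $a_j$ and all sufficiently large $t$ we have
\begin{equation}\label{eq-main}
R(P_t)\;\leq\;\sum_{C\in\cS(P)}\prod_V\min\{m_V,4\}\;\leq\; c\,\frac{(\log d)^4}{d^{3/10}}\,N_d .
\end{equation}
In particular, the largest proportion of real curves that occurs near a tropical limit tends to $0$ as $d\to\infty$.
\end{theorem}

The same bound holds for the number of elements of $\cS(P)$. The proof also shows that large multiplicities are typical in every configuration.

\begin{corollary}\label{cor-typical}
Let $0<\eta<\frac1{10}$. The curves $C\in\cS(P)$ that have a vertex of multiplicity greater than $d^{1/10-\eta}$ contribute $(1-o(1))N_d$ to the sum $\sum_C\mult(C)=N_d$, uniformly in $P$.
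\end{corollary}

As in \cite{IM13}, information is carried from one configuration to another by the Block--G\"ottsche polynomial $G_d(y)$. We use its central coefficients instead of its leading one. A tropical curve with many real lifts has small vertex multiplicities, so it adds a narrow peak to the coefficients of $G_d$. Since all contributions are unimodal, such peaks cannot cancel. It therefore suffices to show that $G_d(e^{i\theta})/N_d$ is already tiny for some $\theta$ much smaller than $d^{-1/2}$, and stays so for larger $\theta$. This is theorem \ref{thm-decay}. To prove it we combine the singularity of the generating series of the $N_d$, a formula of Kerber and Markwig \cite{KM09}, and an insertion argument for floor diagrams in the spirit of Kesten's pattern theorem for self-avoiding walks \cite{Kes63}.

Our method does not decide whether all $N_d$ curves can be real for a configuration far from every tropical limit. We also expect that the proportion in theorem \ref{thm-main} decays exponentially, but we do not prove this.

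Section \ref{sec-1} contains the estimate for $G_d$ on the unit circle. In section \ref{sec-2} we deduce theorem \ref{thm-main} and corollary \ref{cor-typical} from it.

\section{Refined invariants on the unit circle}\label{sec-1}

We begin with the notation and the known results that we need. The letters $c_1,c_2,\ldots$ denote positive absolute constants.

\begin{notation}\label{not-refined}
For a positive integer $m$ let
\[
[m]=y^{\frac{m-1}2}+y^{\frac{m-3}2}+\cdots+y^{-\frac{m-1}2}.
\]
The refined multiplicity of $C\in\cS(P)$ is $G_C(y)=\prod_V[m_V]$ (see \cite{BG16}). It is a symmetric Laurent polynomial with integer exponents, and
\[
G_d(y)=\sum_{C\in\cS(P)}G_C(y)
\]
does not depend on $P$ (\cite{IM13}, section 2.1 and theorem 1). We have $G_d(1)=N_d$.

The coefficients of $G_C/\mult(C)$ form the law of an integer-valued random variable $X_C=\sum_VU_V$. Here the $U_V$ are independent, and $U_V$ is uniformly distributed on the $m_V$ exponents of $[m_V]$. Thus $G_C(e^{i\theta})=\mult(C)\,\E\cos(\theta X_C)$, and the variance of $X_C$ is
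\[
v(C)=\frac1{12}\sum_V(m_V^2-1).
\]
\end{notation}

\begin{remark}\label{rem-KM}
Kerber and Markwig count tropical elliptic curves of degree $d$ with fixed $j$-invariant through $P$ in two ways (\cite{KM09}, sections 6 and 7). For a very large $j$-invariant the result is $\binom{d-1}2N_d$. For a very small one it is $\sum_C\mult(C)\sum_V\frac12(m_V^2-1)$, where $m_V$ is twice the area of the triangle dual to $V$. The two results agree, that is,
\begin{equation}\label{eq-variance}
\sum_{C\in\cS(P)}\mult(C)\,v(C)=\frac{(d-1)(d-2)}{12}\,N_d .
\end{equation}
\end{remark}

\begin{example}
By \cite{IM13}, section 2.3, we have $G_3=y+10+y^{-1}$ and
\[
G_4=y^3+13y^2+94y+404+94y^{-1}+13y^{-2}+y^{-3}.
\]
The left hand side of \eqref{eq-variance} is the second moment of the coefficients. It equals $2=\frac{2}{12}\cdot12$ for $d=3$ and $2\,(9+52+94)=\frac{6}{12}\cdot620$ for $d=4$.
\end{example}

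\begin{notation}\label{not-floor}
A \emph{floor diagram} of degree $d$ is an oriented tree with $d$ vertices, called \emph{floors}, together with $d$ half-edges, called \emph{ends}. The $d-1$ edges have positive integer weights $w(e)$. Each end has weight $1$ and points towards its floor. At each floor, the incoming weight exceeds the outgoing weight by $1$. Summing this condition over one side of an edge shows that $w(e)\leq d$.

The $3d-1$ floors, edges and ends are the \emph{elements} of the diagram. They are partially ordered by the orientation. A \emph{marking} is an increasing bijection from the elements to $\{1,\ldots,3d-1\}$, and marked diagrams are considered up to isomorphism.

If $P$ is vertically stretched, then $\cS(P)$ is in bijection with the set of marked floor diagrams. An edge of weight $w$ yields two vertices of multiplicity $w$, and all other vertices have multiplicity $1$ (see \cite{BM09} and \cite{FM10}). Hence
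\begin{equation}\label{eq-floor}
G_d(y)=\sum_{D}\prod_{e}[w(e)]^2,
\end{equation}
where $D$ runs over the marked floor diagrams of degree $d$. For $y=e^{i\theta}$ the number $[w]$ is real and $|[w]|\leq w$. In particular $0\leq G_d(e^{i\theta})\leq N_d$.
\end{notation}

The first lemma collects what we need about the growth of $N_d$. The analysis of the differential equation in its proof goes back to Di Francesco and Itzykson \cite{DI95}, and more precise statements are proved in \cite{TW16} and \cite{Zin16}. We include the short argument for completeness.

\begin{lemma}\label{lem-critical}
The series $\sum_d\frac{N_d}{(3d-1)!}\,u^d$ has a finite positive radius of convergence $\rho$. The numbers $z_d=\frac{N_d}{(3d-1)!}\,\rho^d$ satisfy
\begin{enumerate}
\item[(a)] $\sum_kk^2z_k\leq27$, and in particular $\rho\leq54$;
\item[(b)] $\sum_{k\leq K}k^3z_k\sim c_1K^{1/2}$ as $K\to\infty$;
\item[(c)] $z_d\geq\exp(-c_2\log^2d)$ for all $d\geq2$.
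\end{enumerate}
\end{lemma}

\begin{proof}
Put $n_d=N_d/(3d-1)!$, so that $n_1=\frac12$. Dividing Kontsevich's formula
\[
N_d=\sum_{k+l=d}N_kN_l\,k^2l\left(l\binom{3d-4}{3k-2}-k\binom{3d-4}{3k-1}\right)
\]
by $(3d-4)!$, we obtain
\begin{equation}\label{eq-rec}
(3d-1)(3d-2)(3d-3)\,n_d=\sum_{k+l=d}k^2l\,(3kl+l-2k)\,n_kn_l .
\end{equation}
The coefficient on the right lies between $1$ and $4k^3l^2$. Symmetrizing in $k$ and $l$ gives $d^2n_d\leq\sum_{k+l=d}(k^2n_k)(l^2n_l)$ for $d\geq2$. So $d^2n_d$ is bounded by a Catalan number, and $\rho>0$.

For $x<x_0=\log\rho$ let $F(x)=\sum_dn_de^{dx}$. Equation \eqref{eq-rec} says that $LF'''=Q$, where
\begin{align*}
L&=27+2F'-3F''=27-\sum_dd(3d-2)\,n_de^{dx},\\
Q&=6F-33F'+54F''+(F'')^2 .
\end{align*}
The series $Q$ and $F'''$ have positive coefficients. Hence $L>0$, and so $F''<27$, for all $x<x_0$. This shows that $x_0$ is finite and proves (a). It also shows that $F$, $F'$, $F''$, $L$ and $Q$ have finite limits at $x_0$.

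If $L(x_0)>0$, the equation $F'''=Q/L$ continues $F$ analytically across $x_0$. This contradicts Pringsheim's theorem on series with positive coefficients. Thus $L(x_0)=0$, and $(L^2)'=4LF''-6Q$ tends to $-6Q(x_0)<0$ as $x\to x_0$. It follows that
\[
\sum_kk^3z_ke^{-kh}=F'''(x_0-h)\sim\sqrt{Q(x_0)/6}\;h^{-1/2}\qquad(h\to0^+).
\]
Karamata's Tauberian theorem (\cite{Fel71}, section XIII.5) now gives (b).

By (b), for every large $d$ there is a $k$ with $d/2<k\leq d$ and $z_k\geq d^{-4}$. If $k<d$, a single term of \eqref{eq-rec} gives
\[
z_d\geq\frac{z_k\,z_{d-k}}{27d^3}\geq\frac{z_{d-k}}{27d^7}.
\]
As $d-k<d/2$, part (c) follows after at most $\log_2d$ such steps.
\end{proof}

For $0\leq\theta\leq\pi$ we now set
\[
z_d(\theta)=\frac{G_d(e^{i\theta})}{(3d-1)!}\,\rho^d
\qquad\text{and}\qquad
A(\theta)=\sum_kk\,\big(z_k-z_k(\theta)\big).
\]
All summands of $A(\theta)$ are nonnegative, and $A(\theta)\leq27$. Each summand is $O(\theta^2)$ for small $\theta$. The point of the next lemma is that their sum is much larger.

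\begin{lemma}\label{lem-deficit}
We have $A(\theta)\geq c_3\,\theta^{5/3}$ for $0\leq\theta\leq\pi$.
\end{lemma}

\begin{proof}
If $U$ is uniformly distributed on the exponents of $[m]$, then
\[
\E U^4=\frac{(m^2-1)(3m^2-7)}{240}\leq3\,(\E U^2)^2.
\]
This inequality passes to sums of independent symmetric variables, so $\E X_C^4\leq3v(C)^2$. From $\cos x\leq1-\frac{x^2}2+\frac{x^4}{24}$ we get
\[
1-\E\cos(\theta X_C)\geq\tfrac14\,\theta^2v(C)\qquad\text{whenever }\theta^2v(C)\leq1 .
\]

Take a vertically stretched configuration of $3k-1$ points. By notation \ref{not-floor}, every curve $C$ of degree $k$ through it has $v(C)\leq k^3$. So for $k\leq\theta^{-2/3}$ equation \eqref{eq-variance} yields
\[
z_k-z_k(\theta)\geq\frac{\theta^2}{48}\,(k-1)(k-2)\,z_k .
\]
By parts (a) and (b) of lemma \ref{lem-critical} we conclude that
\[
A(\theta)\geq\frac{\theta^2}{48}\sum_{k\leq\theta^{-2/3}}k(k-1)(k-2)\,z_k\sim\frac{c_1}{48}\,\theta^{5/3}\qquad(\theta\to0^+).
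\]
For $\theta$ bounded away from $0$ the summand with $k=3$ suffices, because $N_3-G_3(e^{i\theta})=2-2\cos\theta$.
\end{proof}

Next we show that $z_d(\theta)$ decays at a rate proportional to $A(\theta)$. It is convenient to replace markings by real heights, since diagrams can then be glued without renumbering their elements.

\begin{notation}\label{not-heights}
Fix $\theta$ and let $y=e^{i\theta}$. In the rest of this section, a \emph{diagram} is a floor diagram together with
\begin{itemize}
\item an increasing injection of its elements into $(0,1)$, called the \emph{height}, and
\item a colour, white or red, for each edge.
\end{itemize}
Equivalently, a diagram of degree $d$ is a coloured marked floor diagram together with a point of the simplex $\{0<h_1<\cdots<h_{3d-1}<1\}$. We equip each such simplex with Lebesgue measure, multiplied by
\[
\rho^d\prod_{e\text{ white}}[w(e)]^2\prod_{e\text{ red}}\big(w(e)^2-[w(e)]^2\big).
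\]
A diagram is \emph{white} if all its edges are white, and \emph{red} otherwise. By \eqref{eq-floor}, the diagrams of degree $d$ have total mass $z_d$, and the white ones have mass $z_d(\theta)$. When floors of a diagram are chosen, we use the counting measure on the choices. Thus $A(\theta)$ is the mass of the pairs $(D,f)$, where $D$ is a red diagram of any degree and $f$ is a floor of $D$.

Let $\varepsilon=\frac1{24}$. A floor is \emph{free} if its height and the heights of all adjacent edges and ends lie in $[\varepsilon,1-\varepsilon]$. A \emph{bridge} between two floors $f$ and $g$ consists of the following seven elements:
\begin{itemize}
\item two further floors $u$ and $u'$ and three white edges $f\to u$, $g\to u$ and $u\to u'$ of weight $1$, all five of height greater than $1-\varepsilon$, such that no other edge or end is adjacent to $u$ or $u'$;
\item one end at $f$ and one end at $g$, both of height less than $\varepsilon$.
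\end{itemize}
Deleting a bridge preserves the weight condition at $f$ and $g$, so it leaves two diagrams. If a floor $o$ lies in one of them, we say that the other one lies \emph{behind the bridge as seen from} $o$.

Conversely, suppose two diagrams are given, with floors $f$ and $g$. The possible bridges joining them have mass at most
\[
\beta=\rho^2\cdot\varepsilon^2\cdot\frac{2\,\varepsilon^5}{5!},
\]
with equality if $f$ and $g$ are free. Note that $27\beta\leq\frac14$, since $\rho\leq54$.
\end{notation}

\begin{remark}\label{rem-measure}
Joining diagrams by bridges is defined outside the null set where two heights coincide. Locally it only reorders the height coordinates, and the densities multiply. Hence it never increases mass, and it preserves mass on any set on which it is injective.
\end{remark}

\begin{remark}\label{rem-free}
Fix a coloured marked floor diagram of degree $k$ and choose the heights uniformly in the simplex. On average, $2\varepsilon(3k-1)$ elements have height outside $[\varepsilon,1-\varepsilon]$. Each of them prevents at most two floors from being free. So the average number of free floors is at least $k-12\varepsilon k=k/2$.
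\end{remark}

We call a pair $(D,f)$ \emph{good} if $D$ is a red diagram, $f$ is a free floor of $D$, and no red edge lies behind a bridge as seen from $f$.

\begin{lemma}\label{lem-good}
The good pairs have mass at least $A(\theta)/4$.
\end{lemma}

\begin{proof}
By remark \ref{rem-free}, the pairs $(D,f)$ with $D$ red and $f$ free have mass at least $A(\theta)/2$. Suppose such a pair is not good, and delete a bridge that has a red edge behind it. One part is a diagram with two chosen floors, possibly equal, namely $f$ and the foot of the bridge. The other part is a red diagram with one chosen floor. By remark \ref{rem-measure} and lemma \ref{lem-critical}(a), these pairs therefore have mass at most
\[
\Big(\sum_kk^2z_k\Big)\,\beta\,A(\theta)\leq\frac{A(\theta)}4 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-insertion}
For all $d\geq1$ we have $z_d(\theta)\leq27\,\big(1+\tfrac14\beta A(\theta)\big)^{-d/2}$.
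\end{lemma}

\begin{proof}
Consider the following data:
\begin{itemize}
\item a white diagram $H$ of degree $d$;
\item a set $S$ of free floors of $H$;
\item for each $g\in S$, a good pair $(D_g,f_g)$ and a bridge between $g$ and $f_g$.
\end{itemize}
Let $\varphi(H)$ be the number of free floors of $H$. By lemma \ref{lem-good}, remark \ref{rem-free} and Jensen's inequality, the mass of these data is at least
\begin{equation}\label{eq-mass}
\int\big(1+\tfrac14\beta A(\theta)\big)^{\varphi(H)}\,dH\;\geq\;z_d(\theta)\,\big(1+\tfrac14\beta A(\theta)\big)^{d/2}.
\end{equation}
Join all the pieces to a single diagram $D$, and let $o$ be the lowest floor of $H$. No edge of $D$ points to $o$, so $o$ is not an element of any bridge. We claim that the pair $(D,o)$ determines the data. For this it is enough to recognize the inserted bridges.

First, every bridge of $D$ is an inserted bridge, a bridge of $H$, or a bridge of some $D_g$. To see this, look at its floor $u$ with two incoming edges. Suppose $u$ belongs to the bridge inserted at $g$. The floors $g$ and $f_g$ were free, so each of them now has exactly one end of height less than $\varepsilon$. Hence the two bridges coincide. Suppose instead that $u$ belongs to $H$ or to some $D_g$. Then $u$ and its three neighbours are not free in that piece, since each is adjacent to an edge of height greater than $1-\varepsilon$. Nothing has been attached to these floors, so the whole bridge lies in that piece.

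Now view all bridges from $o$, and call a bridge \emph{active} if a red edge lies behind it. The inserted bridges are active, because the $D_g$ are red. No bridge of $D_g$ is active, because $(D_g,f_g)$ is good. An active bridge of $H$ has an inserted bridge behind it, because $H$ is white. So the inserted bridges are exactly the active bridges that have no active bridge behind them. This proves the claim.

By remark \ref{rem-measure}, the mass \eqref{eq-mass} is therefore at most the mass of all pairs $(D,o)$. That mass is $\sum_kkz_k\leq27$.
\end{proof}

Putting the lemmas together gives the estimate announced in the introduction.

\begin{theorem}[decay on the unit circle]\label{thm-decay}
For all $d\geq2$ and $0\leq\theta\leq\pi$ we have
\[
0\leq G_d(e^{i\theta})\leq N_d\,\exp\big(c_4\log^2d-c_5\,d\,\theta^{5/3}\big).
\]
Consequently,
\begin{equation}\label{eq-integral}
\int_0^\pi\theta^2\,G_d(e^{i\theta})\,d\theta\leq c_6\,\frac{(\log d)^4}{d^{9/5}}\,N_d .
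\end{equation}
\end{theorem}

\begin{proof}
We have $G_d(e^{i\theta})/N_d=z_d(\theta)/z_d$. Bound the numerator by lemmas \ref{lem-insertion} and \ref{lem-deficit}, using $\log(1+x)\geq x/2$ for $0\leq x\leq1$. Bound the denominator by lemma \ref{lem-critical}(c). This gives the first statement.

Define $\theta_0$ by $c_5\,d\,\theta_0^{5/3}=c_4\log^2d+2\log d$. The ratio $G_d(e^{i\theta})/N_d$ is always at most $1$, and it is at most $d^{-2}$ for $\theta\geq\theta_0$. So the integral is at most $\frac13(\theta_0^3+\pi^3d^{-2})N_d$. Since $\theta_0^3=O\big((\log d)^{18/5}d^{-9/5}\big)$, the second statement follows.
\end{proof}

\section{The proof of theorem \ref{thm-main}}\label{sec-2}

From now on $P$ is an arbitrary configuration of $n=3d-1$ points in tropical general position. The first inequality in \eqref{eq-main} is a coarse form of Mikhalkin's count of real lifts (\cite{Mik05}, theorem 3). We give the usual argument with binomial equations (compare \cite{NS06}).

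\begin{lemma}\label{lem-lifts}
For all sufficiently large $t$ we have
\[
R(P_t)\leq\sum_{C\in\cS(P)}\prod_V\min\{m_V,4\}.
\]
\end{lemma}

\begin{proof}
Let $\K$ be the real closed field of series $\sum_rb_rt^{-r}$ with real coefficients and well-ordered support in $\R$. Its valuation is the least $r$ in the support. We regard $P_t$ as a configuration $q_1,\ldots,q_n$ in $(\K^\ast)^2$. By the Tarski--Seidenberg principle it suffices to bound the number of curves through the $q_j$ that are defined over $\K$. By the Correspondence Theorem, every rational curve of degree $d$ over $\K(i)$ through the $q_j$ tropicalizes to some $C\in\cS(P)$. Fix $C$ and label its ends.

Attach a contracted end $x_j$ to $C$ at each point $p_j$. The result is a $3$-valent tree $\Gamma$ with $3d+n$ ends and $2n-2$ bounded edges. For each bounded edge $e$ choose one end in each of the four subtrees adjacent to $e$, and let $u_e$ be a cross-ratio of these four points whose valuation is the length of $e$. The $u_e$ are local coordinates on $\overline M_{0,3d+n}$ at the point given by $\Gamma$. Every cross-ratio is a Laurent monomial in the $u_e$ times a power series with constant term $\pm1$.

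A lift of $C$ is determined by the $u_e$ and by the image $q_1$ of the first marked point. The quotient of the images of two marked points is, in each coordinate, a product of cross-ratios. Hence the point conditions take the form
\begin{equation}\label{eq-binomial}
\frac{q_j}{q_1}=\pm\prod_eu_e^{-v_e}\cdot(1+\cdots),\qquad j=2,\ldots,n.
\end{equation}
These equations are read coordinatewise. The product runs over the path from $x_1$ to $x_j$, the vector $v_e\in\mathbb{Z}^2$ is the direction of $e$ along this path including its weight, and the dots stand for a power series in the $u_e$ without constant term. So the leading coefficients $s_e\in\C^\ast$ of the $u_e$ solve a binomial system with real right hand sides. Two solutions differ by an element of the group
\[
T=\Big\{(s_e):\ \prod_es_e^{v_e}=1\text{ along every path between two marked points}\Big\}.
\]

For $s\in T$ and a vertex $V$, let $\zeta_V\in(\C^\ast)^2$ be the product of the $s_e^{v_e}$ along the path from any marked point to $V$. Each component of $C$ minus the marked points contains exactly one end (\cite{Mik05}, lemma 4.20). Orient its edges towards this end. Then every vertex $V$ of $C$ has two incoming bounded edges $e_1$ and $e_2$ of $\Gamma$, starting at vertices $V_1$ and $V_2$, and every bounded edge of $\Gamma$ occurs in this way exactly once. We have
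\[
s_{e_1}^{v_{e_1}}\,s_{e_2}^{-v_{e_2}}=\zeta_{V_2}/\zeta_{V_1}.
\]
For a given right hand side this has $m_V$ solutions $(s_{e_1},s_{e_2})$. At most $4$ of them are real, because their absolute values are determined. Going through the vertices along the orientation, we see that $T$ is finite and has at most $\prod_V\min\{m_V,4\}$ real points.

As $T$ is finite, the square matrix of exponents in \eqref{eq-binomial} is invertible over $\mathbb{Q}$. Suppose two lifts satisfy $u'_e=u_e(1+\delta_e)$ with $\val\delta_e>0$ for all $e$, and that not all $\delta_e$ vanish. By \eqref{eq-binomial}, the matrix sends $(\delta_e)$ to a vector of strictly greater valuation, which is impossible. So a lift is determined by its leading coefficients.

Finally, if a lift is defined over $\K$, then conjugation induces an automorphism of $C$ that commutes with the map to $\R^2$. This map is injective outside finitely many points, so the automorphism is trivial. Hence all $u_e$ lie in $\K$, and their leading coefficients are real. The lemma follows.
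\end{proof}

The next lemma bounds the contribution of the curves with small vertex multiplicities. Its right hand side does not depend on $P$.

\begin{lemma}\label{lem-light}
For every real number $s\geq1$ we have
\[
\sum_{\substack{C\in\cS(P)\\ v(C)\leq4s}}\mult(C)\;\leq\;650\,s^{3/2}\int_0^\pi\theta^2\,G_d(e^{i\theta})\,d\theta .
\]
\end{lemma}

\begin{proof}
Let $\pi_C(k)$ be the probability that $X_C=k$. The rule
\[
[a][b]=[a+b-1]+[a+b-3]+\cdots+[\,|a-b|+1\,]
\]
shows that $G_C$ is a sum of terms $[m]$. All these $m$ are odd, because $G_C$ has integer exponents. So $\pi_C(k)$ is a nonincreasing function of $|k|$.

Put $j=\lceil12\sqrt s\,\rceil\leq13\sqrt s$. For every $C$ we get
\[
\pi_C(0)-\pi_C(j)\geq0\qquad\text{and}\qquad\pi_C(j)\leq\frac1{2j+1}\leq\frac1{24\sqrt s}.
\]
Now let $v(C)\leq4s$. By Chebyshev's inequality, $|X_C|<4\sqrt s$ with probability at least $\frac34$. There are at most $9\sqrt s$ integers in this range, so $\pi_C(0)\geq\frac1{12\sqrt s}$. Hence $\pi_C(0)-\pi_C(j)\geq\frac1{24\sqrt s}$ for these curves.

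Write $G_d=\sum_kg_ky^k$. Multiplying by $\mult(C)$ and summing over all $C\in\cS(P)$, we find
\[
\sum_{v(C)\leq4s}\mult(C)\leq24\sqrt s\,(g_0-g_j).
\]
On the other hand, $G_d(e^{i\theta})\geq0$ gives
\[
g_0-g_j=\frac1\pi\int_0^\pi(1-\cos j\theta)\,G_d(e^{i\theta})\,d\theta\leq\frac{169\,s}{2\pi}\int_0^\pi\theta^2\,G_d(e^{i\theta})\,d\theta .
\]
Since $24\cdot169/(2\pi)<650$, the lemma follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-main}]
By lemma \ref{lem-lifts}, only the second inequality in \eqref{eq-main} remains. Let $\nu=3d-2$ be the number of vertices of a curve in $\cS(P)$. We split the sum according to the size of $v(C)$.

Suppose first that $v(C)>4\nu$. Then $\sum_Vm_V^2>48\nu$. The vertices with $m_V\leq5$ contribute at most $25\nu$ to this sum, so those with $m_V\geq6$ contribute more than $16\nu$. For each of the latter we have $(m_V/4)^2\geq2$, and a product of numbers that are at least $2$ is at least their sum. Therefore
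\[
\prod_{m_V\geq6}\Big(\frac{m_V}4\Big)^2\geq\sum_{m_V\geq6}\Big(\frac{m_V}4\Big)^2>\nu .
\]
It follows that $\prod_V\min\{m_V,4\}\leq\mult(C)/\sqrt\nu$. Together, these curves contribute at most $N_d/\sqrt\nu$.

For the curves with $v(C)\leq4\nu$ we use $\prod_V\min\{m_V,4\}\leq\mult(C)$. By lemma \ref{lem-light} with $s=\nu$ and by \eqref{eq-integral}, they contribute at most
\[
650\,c_6\,(3d)^{3/2}\,\frac{(\log d)^4}{d^{9/5}}\,N_d=c_7\,\frac{(\log d)^4}{d^{3/10}}\,N_d .
\]
Adding the two contributions proves the theorem.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor-typical}]
If all vertices of $C$ have multiplicity at most $d^{1/10-\eta}$, then $v(C)\leq s$ for $s=d^{6/5-2\eta}$. By lemma \ref{lem-light} and \eqref{eq-integral}, the total multiplicity of such curves is at most $650\,c_6\,(\log d)^4\,d^{-3\eta}N_d=o(N_d)$.
\end{proof}

\begin{thebibliography}{IKS04}

\bibitem[BG16]{BG16} F. Block and L. G\"ottsche, \emph{Refined curve counting with tropical geometry}, Compos. Math. \textbf{152} (2016), 115--151.

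\bibitem[BM09]{BM09} E. Brugall\'e and G. Mikhalkin, \emph{Floor decompositions of tropical curves: the planar case}, Proceedings of G\"okova Geometry-Topology Conference 2008 (2009), 64--90.

\bibitem[DI95]{DI95} P. Di Francesco and C. Itzykson, \emph{Quantum intersection rings}, in: The moduli space of curves, Progr. Math. \textbf{129}, Birkh\"auser, 1995, 81--148.

\bibitem[DK00]{DK00} A. Degtyarev and V. Kharlamov, \emph{Topological properties of real algebraic varieties: Rokhlin's way}, Russian Math. Surveys \textbf{55} (2000), 735--814.

\bibitem[Fel71]{Fel71} W. Feller, \emph{An introduction to probability theory and its applications}, vol. II, second edition, Wiley, 1971.

\bibitem[FM10]{FM10} S. Fomin and G. Mikhalkin, \emph{Labeled floor diagrams for plane curves}, J. Eur. Math. Soc. \textbf{12} (2010), 1453--1496.

\bibitem[FM11]{FM11} M. Franz and H. Markwig, \emph{Tropical enumerative invariants of $\mathbb{F}_0$ and $\mathbb{F}_2$}, Adv. Geom. \textbf{11} (2011); arXiv:0808.3452.

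\bibitem[GM08]{GM08} A. Gathmann and H. Markwig, \emph{Kontsevich's formula and the WDVV equations in tropical geometry}, Adv. Math. \textbf{217} (2008), 537--560.

\bibitem[IKS04]{IKS04} I. Itenberg, V. Kharlamov and E. Shustin, \emph{Logarithmic equivalence of Welschinger and Gromov--Witten invariants}, Russian Math. Surveys \textbf{59} (2004), 1093--1116.

\bibitem[IM13]{IM13} I. Itenberg and G. Mikhalkin, \emph{On Block--G\"ottsche multiplicities for planar tropical curves}, Int. Math. Res. Not. (2013), 5289--5320; arXiv:1201.0451.

\bibitem[Kes63]{Kes63} H. Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. \textbf{4} (1963), 960--969.

\bibitem[KM09]{KM09} M. Kerber and H. Markwig, \emph{Counting tropical elliptic plane curves with fixed $j$-invariant}, Comment. Math. Helv. \textbf{84} (2009), 387--427; arXiv:math/0608472.

\bibitem[KM94]{KM94} M. Kontsevich and Yu. Manin, \emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. \textbf{164} (1994), 525--562.

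\bibitem[Mik05]{Mik05} G. Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\R^2$}, J. Amer. Math. Soc. \textbf{18} (2005), 313--377.

\bibitem[NS06]{NS06} T. Nishinou and B. Siebert, \emph{Toric degenerations of toric varieties and tropical curves}, Duke Math. J. \textbf{135} (2006), 1--51.

\bibitem[TW16]{TW16} G. Tian and D. Wei, \emph{Asymptotics of enumerative invariants in $\C P^2$}, arXiv:1609.06425.

\bibitem[Wel05]{Wel05} J.-Y. Welschinger, \emph{Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry}, Invent. Math. \textbf{162} (2005), 195--234.

\bibitem[Zin16]{Zin16} A. Zinger, \emph{Some conjectures on the asymptotic behavior of Gromov--Witten invariants}, arXiv:1610.02971.

\end{thebibliography}

\end{document}
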